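\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\A}{\mathbb A}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\co}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\gd}{\mathfrak d}
\newcommand{\gf}{\mathfrak f}
\newcommand{\gn}{\mathfrak n}
\newcommand{\gV}{\mathfrak V}
\newcommand{\bs}{\mathbf s}
\newcommand{\be}{\mathbf e}
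\newcommand{\sr}{\mathsf r}
\newcommand{\N}{\mathrm N}
\newcommand{\ti}{\widetilde}
\newcommand{\tO}{\widetilde O}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\md}{d^\times\!}
\DeclareMathOperator{\gl}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator*{\Res}{Res}

\begin{document}

\title[Pairs of $3\times3$ matrices]
{On the zeta function of the prehomogeneous vector space
for pairs of $3\times 3$ matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{prehomogeneous vector space, global zeta function, cubic extension,
multiple Dirichlet series}

\begin{abstract}
We study the global zeta function of the split prehomogeneous vector space
of $E_6$ type over an arbitrary number field. It converges for $\Re(s)>18$.
We continue it to $\Re(s)>42/5$, locate its possible poles there, and
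determine its principal parts at $s=18$ and $s=16$. This removes the
non-splitness hypothesis from Taniguchi's theorem on the rightmost pole in
the $E_6$ case. A zero-free half-plane for Dedekind zeta functions, such as
those recently obtained, carries the continuation across the line
$\Re(s)=42/5$. Over $\Q$ we then find a pole at $s=42/5$, which is not
accounted for by the $b$-function.
\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be a number field. The subject of this paper is the prehomogeneous
vector space
\begin{equation}\label{ourpv}
G=\gl(3)\times\gl(3)\times\gl(2),\qquad V=\mathrm M(3)\otimes k^2 .
\end{equation}
A point $x=(x_1,x_2)$ of $V$ determines the binary cubic form
$F_x=\det(Xx_1+Yx_2)$. The rational orbits on which $F_x$ is irreducible
correspond to the cubic extensions of $k$. The global zeta function
$Z(\Phi,s)$ of Definition \ref{defZ} counts these extensions, each weighted
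essentially by its class number times its regulator.

Replacing $\mathrm M(3)$ by a division algebra of dimension $9$ gives an
inner form of \eqref{ourpv}. For these forms Taniguchi \cite{T1} showed that
the zeta function is meromorphic on $\C$, with at most simple poles at
$s=0,2,16,18$, and computed the residues. The center of the functional
equation is $s=9$. He treated quaternion algebras (the $D_4$ type) at the
same time, and that case has since been applied to mean values of class
numbers \cite{T2} and to toric periods \cite{SW}. The split space
\eqref{ourpv} was left open in \cite{T1}.

The split space has semi-stable rational points with $F_x$ reducible. Their
contribution diverges, so they are omitted from the zeta function, and then
the continuation theorem of F. Sato \cite{FS} no longer applies. H. Saito
\cite{HS} proved convergence for large $\Re(s)$, and the theorem of Finis and
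Lapid \cite{FL} gives it for $\Re(s)>18$. For $k=\Q$, closely related
smoothed averages of $L$-values of cubic fields were studied by Shankar,
S\"odergren and Templier \cite{SST}. They exclude reducible forms by requiring
one prime to be inert. We impose no local condition.

\begin{defn}
A number $\theta\in[3/4,1]$ is {\em admissible} for $k$ if $\zeta_K(s)$ has
no zero in $\Re(s)>\theta$ for every quadratic extension $K$ of $k$.
\end{defn}

The value $\theta=1$ is always admissible. Our main result is as follows.

\begin{thm}\label{main}
Let $\theta$ be admissible for $k$ and let $\Phi\in\cS(V_\A)$.
\begin{enumerate}[{\rm (1)}]
\item $Z(\Phi,s)$ has a meromorphic continuation to
$\Re(s)>9-3/(1+4\theta)$, and in particular to $\Re(s)>42/5$. In this region
\[
(s-18)(s-16)(s-12)^6(s-10)^3(s-9)^4(5s-42)\,
\zeta_k\Bigl(\frac s3-2\Bigr)^2Z(\Phi,s)
\]
is holomorphic.
\item In $\Re(s)>12$ the only possible poles are simple poles at $18$ and
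$16$, and
\[
\Res_{s=18}Z(\Phi,s)=\int_{V_\A}\Phi(x)\,dx,\qquad
\Res_{s=16}Z(\Phi,s)=\frac1{3\gV_2}Z_{\rm GJ}\Bigl(\Phi^\flat,\frac73\Bigr).
\]
\item Suppose that $\theta<1$ and $\zeta_k(3/5)\zeta_k(4/5)\ne0$. Then for
some $\Phi$ the function $Z(\Phi,s)$ has a simple pole at $s=42/5$.
\end{enumerate}
\end{thm}

The constant $\gV_2$, the function $\Phi^\flat$ and the Godement--Jacquet
integral $Z_{\rm GJ}$ are defined in \S\ref{ss:pre}. The two residues are
given by the same formulas as in the non-split case (Remark \ref{compare}).

The preprint \cite{OA} proves that Dirichlet $L$-functions have no zeros in
$\Re(s)>7/8$. Thus $\theta=7/8$ is admissible for $\Q$. For $k=\Q$ the zeta
function therefore continues to $\Re(s)>25/3$, and (3) applies. A preprint of
Cureton and Thorner, quoted in \cite[\S1]{Ah}, proves that no Dedekind zeta
function vanishes in $\Re(s)>31/32$. This gives the region $\Re(s)>109/13$
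for every $k$. These two preprints serve only to supply values of $\theta$,
and the proof of Theorem \ref{main} does not use them.

The roots of the $b$-function of $V$ lie in $\frac16\Z$, and the relative
invariant has degree $12$. The $b$-function therefore suggests poles only at
even integers $s$, and (3) shows that this expectation fails. We do not
compute the Laurent expansions at $12$, $10$ and $9$. Nor do we decide whether
$Z(\Phi,s)$ continues to the whole plane.

We describe the method and its sources. We add to $V$ a copy of $k^3$. This
amounts to inserting a mirabolic Eisenstein series, as Jacquet and Zagier
\cite{JZ} did in the trace formula. The result is a series in two variables
$(z,w)$ in which every \'etale cubic algebra makes a finite contribution, and
$Z(\Phi,s)$ is the residue at $w=1$ of the part coming from fields. The whole
series is continued by the argument of \cite{FS}, and its first poles are read
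off from the theory of binary cubic forms \cite{Sh,Wr,DW}.

The main task is to continue the part coming from reducible algebras. We
expand it as an infinite sum of twists of the quadratic $A_3$ multiple
Dirichlet series, whose local factor we take from Chinta and Gunnells
\cite{CG}. We then prove a Lindel\"of bound on average over the twists. The
use of Bochner's theorem and of the quadratic large sieve for such series
follows \cite{DGH}. Poisson summation over square classes is used in a similar
way in \cite{KTW}.

Section \ref{space} introduces the enlarged space. Section \ref{rod} describes
the orbits and evaluates the local orbital integrals. Section \ref{gzf}
contains the global theory. The sum over all algebras is treated in
\S\S\ref{ss:gzf}--\ref{ss:all}, the $A_3$ series in
\S\S\ref{ss:mds}--\ref{ss:mean}, and the reducible orbits in \S\ref{ss:red}.
These are combined in \S\ref{ss:ppf}.

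Throughout, $\ve$ is a small positive number. For a non-archimedean local
field we write $\co$, $\varpi$ and $q$ for the ring of integers, a uniformizer
and the order of the residue field, and we put $\zeta_v(s)=(1-q^{-s})^{-1}$.
The notations $A\lesssim B$ and $A=\tO(B)$ mean that $|A|\le Cq^{C\ve}B$ for an
absolute constant $C$.

\section{The space of pairs of matrices}\label{space}

In this section $k$ is a field of characteristic $0$. We write
$x(X,Y)=Xx_1+Yx_2$, and let $g=(g_1,g_2,g_3)\in G$ act by
\[
(gx)(X,Y)=g_1\,x((X,Y)g_3)\,g_2^{-1}.
\]
Let $U$ be the space of binary cubic forms, with the action
$(gf)(X,Y)=(\det g)^{-1}f((X,Y)g)$ of $\gl(2)$, and let $\Delta(f)$ be the
discriminant. Then $P(x)=\Delta(F_x)$ is the irreducible relative invariant of
$V$. Its character is $\chi_P=\chi_0^2$, where
$\chi_0(g)=(\det g_1/\det g_2)^2(\det g_3)^3$. By Kimura \cite{Ki} its
$b$-function is
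\begin{equation}\label{bV}
b_V(z)=(z+1)^4(z+\tfrac32)^4(z+\tfrac43)(z+\tfrac53)(z+\tfrac56)(z+\tfrac76).
\end{equation}
In particular the log canonical threshold of $P$ is $5/6$
\cite[Theorem 10.6]{Ko}. Hence, over a local field, $|P|^{z-1}$ is integrable
against Schwartz--Bruhat functions when $\Re(z)>1/6$.

Put
\[
\ti V=V\oplus k^3,\qquad H=G/\{(t,1,t^{-1})\mid t\in\gl(1)\},\qquad
g(x,m)=(gx,g_2m).
\]
Both $H$ and $\ti V$ have dimension $21$. The derived group of $H$ is
$\SL(3)\times\SL(3)\times\SL(2)$, and $\chi_0,\det g_2$ form a basis of its
characters.

Given $(x,m)$, let $\nu$ be the row vector representing the linear form
$n\mapsto\det(x_1m,x_2m,n)$. Both $\nu x_1$ and $\nu x_2$ annihilate $m$, so
their cross product equals $Q(x,m)m$ for a polynomial $Q$. This polynomial has
degree $6$ in $x$ and degree $3$ in $m$. It is a relative invariant with
character $\chi_Q=\chi_0\det g_2$, and
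\begin{equation}\label{Qform}
Q((1,\vartheta),m)=\pm\det(m,\vartheta m,\vartheta^2m).
\end{equation}
The determinant of $g$ on $\ti V$ is $\chi_P\chi_Q(g)$.

By Lemma \ref{orbits} below, $\{PQ\ne0\}$ is an open orbit. There are at most
two irreducible relative invariants, since the character group has rank two.
The polynomial $Q$ is not divisible by $P$, for reasons of degree, and is not
a proper power, by \eqref{Qform}. So they are $P$ and $Q$. The contragredient
representation is $\ti V$ twisted by $g\mapsto{}^tg^{-1}$, and it has the same
relative invariants.

\begin{lem}\label{bfn}
We have $(PQ)(\partial)P^{z+1}Q^{w+1}=b(z,w)P^zQ^w$, where $b$ is a non-zero
product of linear factors. The factors involving $z$ may be taken with
rational coefficients. For $z_0\in\C$ and $w_0\in\Z$, the number of these which
vanish at $(z_0,w_0)$ is at most the number of roots of $b_V$ in $z_0+\Z$,
counted with multiplicity.
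\end{lem}

\begin{proof}
M. Sato's structure theorem (\cite{MS}, see also \cite{Uk}) provides integers
$a_j,b_j\ge0$ and constants $c_j$ such that, for all $m,n\geq0$, the
$b$-function belonging to $P^mQ^n$ is a non-zero multiple of
\[
\prod_j\ \prod_{0\le i<a_jm+b_jn}(a_jz+b_jw+c_j+i).
\]
For $(m,n)=(1,0)$ and $w=0$ this is a multiple of $b_V$. So the roots of $b_V$
are the numbers $-(c_j+i)/a_j$ with $0\le i<a_j$, and $c_j$ is rational if
$a_j>0$. Now take $(m,n)=(1,1)$. For each $j$ with $a_j>0$, at most one factor
vanishes at $(z_0,w_0)$. If one does, then $a_jz_0+c_j\in\Z$, so $z_0$ is
congruent modulo $\Z$ to one of the roots belonging to $j$.
\end{proof}

\section{Rational orbit decomposition}\label{rod}

\subsection{Orbits and stabilizers}

Let $E$ be an \'etale cubic $k$-algebra. Let $U_E$ be the set of $f\in U_k$
whose zero scheme is isomorphic to $\operatorname{Spec}E$. It is a single
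$\gl(2)_k$-orbit with stabilizer $\Aut E$. Let $V_E$ be the set of $x$ with
$F_x\in U_E$, and let $\ti V_E$ be the set of $(x,m)$ with $x\in V_E$ and
$Q(x,m)\ne0$.

By Wright and Yukie \cite[\S3]{WY}, $V_E$ is a single $G_k$-orbit, and over
$\bar k$ the stabilizer of $x$ induces every permutation of the roots of
$F_x$. To obtain a representative, we identify $k^3$ with $E=k[\vartheta]$ and
take $x=(1,\vartheta)$.

\begin{lem}\label{orbits}
The set $\ti V_E$ is a single $H_k$-orbit with stabilizer $\Aut E$. If $E$ is a
field and $x\in V_E$, then $Q(x,m)\neq0$ for all $m\in k^3\setminus\{0\}$.
\end{lem}

\begin{proof}
Let $x=(1,\vartheta)$. By \eqref{Qform}, $Q(x,m)$ is a non-zero multiple of the
norm of $m\in E$. If $g\in H_x$ fixes each root of $F_x$, then $g_3$ is scalar.
We may take $g_3=1$, and then $g_1=g_2\in E^\times$. This torus acts simply
transitively on the $m$ of non-zero norm. Hence the stabilizer of $(x,m)$ maps
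isomorphically onto the group scheme of permutations of the roots.
\end{proof}

\subsection{Application to local fields}

In this subsection $k$ is a non-archimedean local field of characteristic $0$.
We assume that $q$ is prime to $6$ and exceeds a suitable absolute constant.
Additive measures give $\co$ volume $1$. We define
\begin{align*}
\Xi(E)&=\zeta_v(1)^2\,|\Aut E|
\int_{\ti V_E\cap\ti V_\co}|P|^{z-1}|Q|^{w-1}\,dx\,dm,\\
\Omega(\Psi,E)&=\zeta_v(1)\,|\Aut E|\int_{U_E}\Psi(f)|\Delta(f)|^{z-1}\,df .
\end{align*}
If $\Psi$ is $\gl(2)_\co$-invariant and $f_E\in U_E$, then
\begin{equation}\label{cosets}
\Omega(\Psi,E)=(1-q^{-2})\sum_{g\in\gl(2)_\co\backslash\gl(2)_k}
\Psi(gf_E)\,|\Delta(gf_E)|^z .
\end{equation}

Let $\Lambda=\co X+\co Y$. For sublattices $\Lambda_1,\Lambda_2\subset\Lambda$
of indices $n_1,n_2$, let $\cL=\Lambda\Lambda_1\Lambda_2\subset U_\co$ be the
lattice spanned by the products. Put $\mu_\cL=1_\cL/\vol(\cL)$.

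\begin{lem}\label{push}
We have
\[
\Xi(E)=\sum_{\Lambda_1,\Lambda_2}c(\Lambda_1,\Lambda_2)\,\Omega(\mu_\cL,E),
\qquad
c(\Lambda_1,\Lambda_2)=\frac{\zeta_v(3w)}{\zeta_v(2)^2\zeta_v(3)^2}\,
n_1^{-w-1}n_2^{-2w-1}.
\]
\end{lem}

\begin{proof}
We compute the image of the measure $|Q|^{w-1}dx\,dm$ on $\ti V_\co$ under
$(x,m)\mapsto F_x$, at first up to a constant independent of $w$. Write $m$ as
$\varpi^j$ times a primitive vector, and move that vector to ${}^t(1,0,0)$ by
$\SL(3)_\co$. The sum over $j$ gives $\zeta_v(3w)$.

The entries of the first column of $x(X,Y)$ span a given lattice $\Lambda_2$ on
a set of measure proportional to $n_2^{-3}$. We multiply on the left by an
element of $\SL(3)_\co$ depending only on this column, and obtain
\[
x(X,Y)=\begin{pmatrix}\ell_1&*&*\\ \ell_2&*&*\\ 0&\ell_3&\ell_4\end{pmatrix}.
\]
The forms $\ell_3,\ell_4$ span a given $\Lambda_1$ on a set of measure
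proportional to $n_1^{-2}$, and then $|Q|=n_1^{-1}n_2^{-2}$. The determinant is
a linear function of the four starred entries, with image $\cL$. So it carries
their Haar measure to $\mu_\cL(f)\,df$.

This proves the formula up to a constant. The constant is determined by the
fact that the total mass at $w=1$ is $1$, together with
$\sum_{\Lambda_1}n_1^{-s}=\zeta_v(s)\zeta_v(s-1)$.
\end{proof}

Every sublattice of $\Lambda$ is uniquely $\varpi^i$ times one with cyclic
quotient.

\begin{lem}\label{lattice}
Let $\Lambda/\Lambda_1$ and $\Lambda/\Lambda_2$ be cyclic of orders $q^a$ and
$q^b$, and let $q^c=[\Lambda:\Lambda_1+\Lambda_2]$. Choose the basis $X,Y$ of
$\Lambda$ so that $\Lambda_1=\langle X,\varpi^aY\rangle$ and
$\Lambda_2=\langle X+\varpi^cY,\varpi^bY\rangle$. Then
\[
\cL=\{f\in U_\co\mid f(0,1)\in\varpi^{a+c}\co,\
f(-\varpi^c,1)\in\varpi^{b+c}\co\},\qquad [U_\co:\cL]=q^{a+b+c}.
\]
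\end{lem}

\begin{proof}
The generators of $\cL$ satisfy the two congruences. Put $\ell=X+\varpi^cY$.
Division with remainder shows that every $f\in U_\co$ is congruent modulo
$X\ell\Lambda$ to
$\varpi^{-c}Y^2\bigl(f(0,1)\ell-f(-\varpi^c,1)X\bigr)$. So the right-hand side
has the basis $X^2\ell$, $XY\ell$, $\varpi^aY^2\ell$, $\varpi^bY^2X$. These
elements lie in $\cL$, and they span a lattice of index $q^{a+b+c}$.
\end{proof}

We use the abbreviations
\[
u=q^{-w},\quad T=q^{-2z},\quad \tau=qT^3,\quad \kappa=u+qu^2+q^2u^3,\quad
\cE=q^{-2}+q^{-1}|T|^2 .
\]
Let $d_E$ be the discriminant of $E$ and $\zeta_E$ its local zeta factor.

\begin{prop}\label{local}
The integral $\Xi(E)$ converges absolutely for $\Re(z)\ge3/16$ and
$\Re(w)\ge1-\ve$. In this region the following hold.
\begin{enumerate}[{\rm (1)}]
\item If $\Re(z)\ge1$, then $\Xi(E)=|d_E|^z\zeta_E(w)(1+\tO(q^{-2}))$.
\item Let $E=k\times K$, and put $\chi=1,-1,0$ according as $K$ is split, inert
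or ramified. Then $\Xi(E)$ depends on $K$ only through $\chi$, and
\begin{multline*}
\Xi(E)=\frac{\alpha'(1+T)^2\,|d_E|^z}{(1-\tau)(1-T^2)(1-quT^2)(1-q^2u^2T^2)}
\cdot\frac{1-\chi T^2}{1-\chi T}\\
\times\bigl(1+\chi(1-\tau)(u-2uT+qu^2T)+\tO(\cE)\bigr),
\end{multline*}
where $\alpha'=1+2u+\tau(\kappa-2u)+(1-\tau)(2qu^2-u)T$.
\end{enumerate}
\end{prop}

\begin{proof}
{\it Step 1: a labelled tree.}
The cosets in \eqref{cosets} for which $f=gf_E$ is primitive are the vertices
of the tree of $\operatorname{PGL}(2)_k$. For integral $f$ write
$|\Delta(f)|^z=|d_E|^zT^{i(f)}$.

The edges leaving $f$ correspond to the points of $\mathbb P^1(\co/\varpi)$.
The edge at $(0:1)$ leads to $f'=\varpi^{-m}f(\varpi X,Y)$, where
$m\in\{0,1,2,3\}$ is chosen to make $f'$ primitive. We call $m$ the label of the
edge. Then $i(f')=i(f)+3-2m$, and the opposite edge has label $3-m$. The label
is positive exactly at the roots of $f$ modulo $\varpi$, and it can be $\ge2$
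only at a multiple root.

Integral cosets correspond to the orders of $E$, and $q^{i(f)}$ is the index of
the order. By the Davenport--Heilbronn criterion, a primitive $f$ is
non-maximal if and only if some label at $f$ is $\ge2$. So there is one vertex
with $i(f)=0$, and every other vertex has exactly one label $\geq2$.

Let $A=\sum T^{i(f)}$, summed over the vertices. Let $B_m$ be the same sum over
the edges of label $m$, with $f$ the initial vertex. We have shown that
\[
B_2=TB_1,\quad B_3=T^3B_0,\quad B_2+B_3=A-1,\quad B_0+B_1+B_2+B_3=(q+1)A .
\]
Suppose that the maximal form has $e$ simple and $e'$ multiple roots in
$\mathbb P^1(\co/\varpi)$, and walk away from the maximal vertex. After a label
$0$ we have $f'\equiv bY^3$, and all later labels are $0$. After a label $1$ we
have $f'\equiv Y^2(aX+bY)$, where $a\not\equiv0$ exactly when the root was
simple. In that case there is one onward label $1$, again at a simple root.
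Otherwise all later labels are $0$. Thus $(e,e')$ determines the labelled tree,
and
\begin{equation}\label{AB}
B_1=\frac e{1-T}+e',\qquad A=\frac{1+T^3+(T-T^3)B_1}{1-\tau}.
\end{equation}
These series converge absolutely, since $|\tau|\le q^{-1/8}$.

The valuation of $f$ at a primitive vector is the sum of the labels along the
corresponding ray. So by Lemmas \ref{push} and \ref{lattice}, $\Xi(E)/|d_E|^z$
depends only on $(e,e')$. This proves the first assertion of (2).

{\it Step 2: counting roots.}
For $f\in U_\co$ let $N_a(f)$ be the number of its roots in
$\mathbb P^1(\co/\varpi^a)$, and put $R(f,u)=1+\sum_{a\ge1}N_a(f)u^a$. Then
\begin{equation}\label{Rscale}
R(\varpi f,u)=1+u+quR(f,u).
\end{equation}
Let $f$ be primitive. The roots above a point of label $m\geq1$ contribute
\[
\sum_{a=1}^mq^{a-1}u^a+q^{m-1}u^m\sum_{a\ge1}N_a'u^a ,
\]
where $N'_a$ counts the roots of $f'(X,1)$ in $\co/\varpi^a$. There are at most
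three such points, and $q^{a-1}|u|^a\le q^{-1+3\ve}$ for $a\le3$. Induction on
the length of the partial sums gives $R(f,|u|)-1\lesssim q^{-1}$. The second
term in the display is therefore $\tO(q^{-2})$. Summing over the vertices, we
get
\[
\sum_{f\text{ primitive}}T^{i(f)}R(f,u)=A'+\tO(q^{-2}),\qquad
A'=A+(u-q^2u^3T)B_1+\kappa(A-1).
\]
Since $A'=A+\tO(q^{-1})$, it follows from \eqref{Rscale} that
\begin{equation}\label{allf}
\sum_{f\text{ integral}}T^{i(f)}R(f,u)=\frac{A'+\tO(\cE)}{(1-T^2)(1-quT^2)} .
\end{equation}

{\it Step 3: the sum over lattices.}
Multiplying $\Lambda_1$ or $\Lambda_2$ by $\varpi$ multiplies a term of Lemma
\ref{push} by $q^2u^2T^2$ or $q^2u^4T^2$ respectively. We may therefore restrict
to cyclic quotients. By Lemma \ref{lattice} we then have
$n_1^{-w-1}n_2^{-2w-1}\mu_\cL=q^cu^{a+2b}1_\cL$.

Fix $f$. The terms with $b=0$ add up to $R(f,u)$. Those with $b\ge1$ and $c=0$
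are bounded in total by $R(f,|u|)(R(f,|u|^2)-1)$. For $c\ge1$ and given
$\Lambda_1,b,c$, there are at most $q^{b-c}$ lattices $\Lambda_2$. So the
remaining terms are bounded by $(R(f,|u|)-1)\sum_{b\geq 1}bq^b|u|^{2b}$.

We have $N_b(f)\le2q^b$ always, and $N_b(f)\le3q^{b-1}$ for primitive $f$.
Hence the terms with $b\ge1$ are $\tO(q^{-2})$ for primitive $f$, and
$\tO(q^{-1}R(f,|u|))$ for the other $f$. After summing over $f$ they contribute
$\tO(\cE)$. With \eqref{allf} this gives
\[
\Xi(E)=|d_E|^z\frac{A'+\tO(\cE)}{(1-T^2)(1-quT^2)(1-q^2u^2T^2)} .
\]

For $\Re(z)\ge1$ the fraction is $1+(e+e')u+\tO(q^{-2})$, which proves (1). In
(2) we have $e=1+\chi+\chi^2$ and $e+e'=2+\chi$. By \eqref{AB},
\[
A=\frac{(1+T)^2(1-\chi T^2)}{(1-\tau)(1-\chi T)},\qquad
A^{-1}=(1-\tau)\bigl(1-(2+\chi)T\bigr)+O(|T|^2).
\]
Substituting this into $A'/A=1+\kappa+A^{-1}\bigl((u-q^2u^3T)B_1-\kappa\bigr)$
gives
\[
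A'/A=\alpha'+\chi(1-\tau)(u-2uT+qu^2T)+\tO(\cE).
\]
Since $\alpha'=1+\tO(q^{-1})$, this proves (2).
\end{proof}

Put $\iota(z,w)=(z+w-\frac12,1-w)$. This involution preserves $z+w/2$. The next
lemma is a variant of Yun's functional equation for zeta functions of orders
\cite{Yun}. For cubic orders see also \cite{DE}.

\begin{lem}\label{localfe}
The function $C(E)=\Xi(E)/(|d_E|^z\zeta_E(w))$ extends holomorphically to the
region $\Re(z+w/2)>2$, $-1<\Re(w)<2$. There it is invariant under $\iota$ and
equals $1+O(q^{-3/2})$.
\end{lem}

\begin{proof}
Take the base point $((1,\vartheta),1)$ with $\vartheta$ integral. The cosets in
$H_\co\backslash H_k$ are triples of lattices $L\subset k+k\vartheta$ and
$M,N\subset E$, up to simultaneous scaling of $L$ and $N$. The corresponding
point is integral if and only if $LM\subset N$ and $1\in M$.

Give $E$ the measure which is self-dual for the trace form, and let $M^*$ be the
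dual lattice of $M$. From the characters of $P$ and $Q$, and from their values
at $M=N=\co[\vartheta]$, we find
\[
|P|=\text{const}\cdot\vol(L)^6\bigl(\vol(M)/\vol(N)\bigr)^4,\qquad
|Q|=|P|^{1/2}/\vol(M).
\]
So $\Xi(E)$ is a constant multiple of $\sum_{M\ni1}W(M)\vol(M)^{-w}$, where
$W(M)=\sum_{L,N}|P|^{z+w/2}$.

The weight $W(M)$ depends on $M$ only through the ratios $\vol(LM)/\vol(M)$.
Choose a basis $a,b\in E^\times$ of $L$. We have
$(LM^*)^*=(ab)^{-1}(aM\cap bM)$ and
$\vol(LM)\vol(aM\cap bM)=\vol(aM)\vol(bM)$. Hence these ratios are the same for
$M$ and $M^*$, and $W(M)=W(M^*)=W(tM)$ for $t\in E^\times$.

Now fix $z+w/2$. Up to a factor independent of $w$, $C(E)$ is the sum over the
$E^\times$-classes of lattices of
\[
\frac{W(M)}{\vol\{t\in E^\times\mid tM=M\}}\cdot
\frac{|d_E|^{w/2}\vol(M)^{-w}}{\zeta_E(w)}\int_M|t|_E^w\,\md t .
\]
Each term is entire and periodic in $w$. The Fourier transform of $1_M$ is
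$\vol(M)1_{M^*}$. So by Tate's local functional equation, $w\mapsto1-w$
exchanges the terms of $M$ and $M^*$.

The series converges uniformly on $\Re(w)=2$, and hence also on $\Re(w)=-1$. By
the maximum principle it converges uniformly between these lines. In the same
way the estimate follows from Proposition \ref{local} (1) on $\Re(w)=2$.
\end{proof}

\section{The global zeta function}\label{gzf}

From now on $k$ is a number field.

\subsection{Preliminaries}\label{ss:pre}

Additive measures are self-dual for the standard character of $\A/k$. The groups
$\gl(n)_\A$ and $H_\A$ carry their Tamagawa measures, and both Tamagawa numbers
are $1$. We embed $\R_+$ diagonally in the archimedean part of $\A^\times$ so
that $|\lambda|=\lambda$. Let $G_\A^0$ be the subgroup on which all $|\det g_i|$
are $1$, and give $G^0_\A/G_k$ total volume $1$.

Let $Z_k(s)$ be the completed Dedekind zeta function, including the power of the
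discriminant, so that $Z_k(s)=Z_k(1-s)$. Put $\gV_2=Z_k(2)/\Res_{s=1}Z_k(s)$.
Let $\mathrm M$ denote averaging over the standard maximal compact subgroup of
$\gl(2)_\A$. For $\Phi\in\cS(V_\A)$ we set
\[
\Phi^\flat(y)=\int_{\mathrm M(3)_\A}\mathrm M\Phi(y,x_2)\,dx_2,\qquad
Z_{\rm GJ}(\Phi^\flat,a)=\int_{\gl(3)_\A}\Phi^\flat(y)|\det y|^a\,\md y .
\]
The last integral is continued meromorphically as in \cite{GJ}.

The letter $S$ denotes a finite set of places. It contains the infinite places,
those dividing $6$ or the different, and all those with $q$ below a suitable
absolute constant. We also assume that the ring of $S$-integers is principal.
Given a Schwartz--Bruhat function $\Phi$, we enlarge $S$ so that $\Phi$ is the
product of a function $\Phi_S$ and the characteristic function of the integral
points outside $S$.

A superscript $S$ removes the Euler factors in $S$. We write
$\zeta^S=\zeta_k^S$ and $\rho=\Res_{s=1}\zeta^S(s)$. All ideals are prime to
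$S$. In particular $\gd_E$ is the prime-to-$S$ part of the discriminant of $E$.

We call a holomorphic function on a tube domain {\em tame} if for every
$\delta>0$ it is $O(e^{\delta|\bs|^2})$, locally uniformly in $\Re(\bs)$. By
Bochner's theorem, a holomorphic function on a connected tube extends to the
convex hull and takes no new values there. Applying this after multiplication by
$\exp(\delta\sum s_i^2)$ shows that the extension of a tame function is tame.

\subsection{The global zeta function}\label{ss:gzf}

\begin{defn}\label{defZ}
For $\Phi\in\cS(V_\A)$ we put
\[
Z(\Phi,s)=\int_{\R_+\times G^0_\A/G_k}\lambda^s
\sum_{\substack{x\in V_k\\ F_x\text{ irreducible}}}\Phi(\lambda gx)\,\md\lambda\,dg .
\]
For $\ti\Phi\in\cS(\ti V_\A)$ we put
\[
\cZ(\ti\Phi;z,w)=\int_{H_\A/H_k}|\chi_P(h)|^z|\chi_Q(h)|^w
\sum_{\substack{y\in\ti V_k\\ PQ(y)\ne0}}\ti\Phi(hy)\,dh .
\]
\end{defn}

For a division algebra, $F_x$ is irreducible at every semi-stable rational
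point. The first definition then agrees with that of \cite{T1}, up to the
normalization of $dg$.

Let $\cA$ run through the finitely many \'etale cubic algebras over
$k_S=\prod_{v\in S}k_v$. Put
\[
\xi_\cA(z,w)=\sum_{E\otimes k_S\cong\cA}\frac{|\Aut\cA|}{|\Aut E|}
\prod_{v\notin S}\Xi_v(E\otimes k_v),
\]
where $E$ runs through the \'etale cubic $k$-algebras. A superscript $(3)$
restricts any such sum to fields. Unfolding by Lemma \ref{orbits}, with the gauge
form $dx\,dm/PQ$, gives
\begin{equation}\label{unfold}
\cZ(\ti\Phi;z,w)=\rho^{-2}\sum_\cA\xi_\cA(z,w)
\int_{\ti V_\cA}\ti\Phi_S\,|P|^{z-1}|Q|^{w-1}\,dx\,dm .
\end{equation}
The series $\sum_E\N\gd_E^{-z}$ converges for $\Re(z)>1$ \cite{DW}. So by
Proposition \ref{local} (1), both sides converge absolutely for
$\Re(z),\Re(w)>1$.

\begin{prop}\label{residue}
For $\Re(z)$ large,
\[
Z(\Phi,12z+6)=\frac1{6\rho^2}\sum_\cA\Res_{w=1}\xi^{(3)}_\cA(z,w)
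\int_{V_\cA}\Phi_S\,|P|^{z-1}\,dx .
\]
\end{prop}

\begin{proof}
Take $\ti\Phi=\Phi\otimes\phi$, where $\phi\in\cS(\A^3)$ is the standard
Gaussian. If $\lambda$ scales $V$ and $\mu$ scales $k^3$, then
$|\chi_0|=\lambda^6$ and $|\det g_2|=\mu^3$. Hence
$dh=18\,\md\lambda\,\md\mu\,dg$. By Lemma \ref{orbits}, $\cZ^{(3)}$ is $18$ times
the integral defining $Z(\Phi,12z+6w)$, with the extra factor
\[
\mathrm E(g_2,w)=\int_{\R_+}\mu^{3w}\sum_{m\in k^3\setminus\{0\}}\phi(\mu g_2m)\,\md\mu
\]
in the integrand.

By Poisson summation, $\mathrm E(g_2,w)-\widehat\phi(0)/(3w-3)$ is holomorphic
for $\Re(w)>0$ and slowly increasing in $g_2$, locally uniformly in $w$. On a
Siegel set every slowly increasing function is $O(\mathrm E(g_2,w_0))$ for some
large $w_0$, as one sees from the shortest vector $m$. So the convergence of
$\cZ$ allows us to take the residue under the integral, and
\[
\Res_{w=1}\cZ^{(3)}=6\,\widehat\phi(0)\,Z(\Phi,12z+6).
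\]
We compare this with \eqref{unfold} restricted to fields.
\end{proof}

\subsection{The zeta function associated with binary cubic forms}\label{ss:cubic}

For $\Psi\in\cS(U_\A)$ put
\[
Z_U(\Psi,z)=\int_{\gl(2)_\A/\gl(2)_k}|\det g|^{2z}
\sum_{f\in U_k,\ \Delta(f)\ne0}\Psi(gf)\,dg .
\]
Let $\Sigma(\Psi)$ be the value at $a=1/3$ of the continuation of the Tate
integral
\[
\int_{\A^\times}\int_{\A^3}|t|^a\,
\mathrm M\Psi(tX^3+f_1X^2Y+f_2XY^2+f_3Y^3)\,df_1df_2df_3\,\md t .
\]
We use the following results of Shintani \cite{Sh}, Wright \cite{Wr} and
Datskovsky--Wright \cite{DW}; see also \cite[\S8]{T3}. The Fourier transform is
taken with respect to the invariant alternating form, for which $U_{\co_v}$ is
self-dual when $v\notin S$.

\begin{thm}\label{wright}
The function $Z_U(\Psi,z)$ is meromorphic on $\C$, with at most simple poles at
$0,\frac16,\frac56,1$, and is bounded at infinity in vertical strips. It
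satisfies $Z_U(\Psi,z)=Z_U(\widehat\Psi,1-z)$. Moreover
\[
\Res_{z=5/6}Z_U(\Psi,z)=\frac{\Sigma(\Psi)}{6\gV_2},\qquad
\lim_{z\downarrow1}\,(z-1)Z_U^{(3)}(\Psi,z)=\frac12\int_{U_\A}\Psi(f)\,df .
\]
\end{thm}

Let $\Lambda_1,\Lambda_2$ now run through the open submodules of
$\prod_{v\notin S}\Lambda_v$. We define $\cL$ and $c(\Lambda_1,\Lambda_2)$ as
products over $v\notin S$. For $\Psi_S$ compactly supported in $U_\cA$, Lemma
\ref{push} gives
\begin{equation}\label{lattsum}
\sum_{\Lambda_1,\Lambda_2}c(\Lambda_1,\Lambda_2)\,Z_U(\Psi_S\otimes\mu_\cL,z)
=\rho^{-1}\xi_\cA(z,w)\int_{U_\cA}\Psi_S\,|\Delta|^{z-1}df .
\end{equation}
The same identity holds with the superscript $(3)$ on both sides.

\begin{lem}\label{radical}
Let $\mathfrak r_E$ be the product of the primes dividing $\gd_E$. Then
$\sum_E\N\mathfrak r_E^{-1-\ve}<\infty$.
\end{lem}

\begin{proof}
The algebras with quadratic resolvent $K$ correspond to the elements, up to sign,
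of $H^1(k,\mathbb F_3(\chi_K))$. Outside $S$, such a class is ramified exactly
where $E$ is totally ramified, and $K$ is unramified at these places.

Let $\gn$ be squarefree. The classes unramified outside $S$ have index at most
$3^{\omega(\gn)}$ in the group of classes unramified outside $S$ and $\gn$. For
the former we have $\gd_E=\gd_K$. So the sum is
$\ll\sum_\gn3^{\omega(\gn)}\N\gn^{-1-\ve}\sum_E\N\gd_E^{-1-\ve}$, which is
finite.
\end{proof}

\begin{lem}\label{largew}
After multiplication by $z(z-1)(6z-1)(6z-5)$, the left side of \eqref{lattsum}
converges locally uniformly for $\Re(z)>0$ and $\Re(w)>2$.
\end{lem}

\begin{proof}
Let $\Re(w)\ge2+5\ve$. By Theorem \ref{wright} and the Phragm\'en--Lindel\"of
principle, it suffices to majorize the series on $\Re(z)=-\ve$. The Fourier
transform of $\mu_\cL$ is the characteristic function of the dual lattice
$\cL^\vee$. So we must show that
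\[
\sum_{\Lambda_1,\Lambda_2}|c(\Lambda_1,\Lambda_2)|\,
Z_U(|\widehat\Psi_S|\otimes1_{\cL^\vee},1+\ve)<\infty .
\]
This is a sum over $E$ of Euler products.

At $v\notin S$, let $\Lambda_1,\Lambda_2$ be $\varpi^i,\varpi^j$ times a pair as
in Lemma \ref{lattice}. We have $|\Delta|\le(n_1n_2)^4$ on $\cL^\vee$, and
$\vol(\cL^\vee)\le q^{4i+4j+a+2b}$. There are $O(q^{a+b})$ pairs with given
$i,j,a,b$. Together they contribute
\[
\ll q^{-2i-(1+\ve)a-6j-2b}.
\]
Thus the pairs other than $(\Lambda,\Lambda)$ contribute $O(q^{-1-\ve})$. By
\eqref{AB}, the pair $(\Lambda,\Lambda)$ contributes
$|d_E|_v^{1+\ve}(1+O(q^{-2}))$. The Euler product of $E$ is therefore
$\ll\N\mathfrak r_E^{-1-\ve/2}$, and Lemma \ref{radical} applies.
\end{proof}

\subsection{The sum over all orbits}\label{ss:all}

\begin{prop}\label{allorbits}
\begin{enumerate}[{\rm (1)}]
\item The function $b(z-2,w-2)\xi_\cA(z,w)$ is entire on $\C^2$. The pole of
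$\xi_\cA$ along $w=1$ has order at most $3$.
\item Apart from $w=1$, the only possible polar lines of $\xi_\cA$ through a
point $(z_0,1)$ with $\Re(z_0)>1/2$ are $z=1$ and $z=5/6$. They are simple.
\end{enumerate}
\end{prop}

\begin{proof}
Choose $\ti\Phi_v$ smooth and compactly supported in $\ti V_{\cA_v}$ for
$v\in S$. At one infinite place take it of the form $(PQ)(\partial)\psi$, with
$\psi$ of the same kind; at a complex place we use holomorphic derivatives. Then
$\ti\Phi$ and its Fourier transform $\ti\Phi'$ both vanish where $PQ=0$.

Let $\cZ_+$ be the part of the integral $\cZ$ over $|\chi_P\chi_Q(h)|\ge1$. It is
entire, because its integrand can only increase in absolute value under
$(z,w)\mapsto(z+n,w+n)$ with $n>0$. Poisson summation gives
\[
\cZ(\ti\Phi;z,w)=\cZ_+(\ti\Phi;z,w)+\cZ_+(\ti\Phi';1-z,1-w).
\]
On the other hand, integration by parts shows that the local integral in
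\eqref{unfold} is $b(z-2,w-2)$ times an entire function. That function can be
made non-zero at any given point. This proves the first assertion.

For $\Re(z)$ large and $-1<\Re(w)<2$, Lemma \ref{localfe} and the convexity bound
for $\zeta_E$ give the convergent expression
\[
\xi_\cA(z,w)=\sum_{E\otimes k_S\cong\cA}\frac{|\Aut\cA|}{|\Aut E|}\,
\N\gd_E^{-z}\,\zeta_E^S(w)\prod_{v\notin S}C_v(E).
\]
So the order along $w=1$ is at most $3$. We also have
$\zeta^S_E(w)=\gamma_\cA(w)\N\gd_E^{1/2-w}\zeta_E^S(1-w)$, with $\gamma_\cA$
depending only on $\cA$. Hence $\xi_\cA=\gamma_\cA(w)\,\xi_\cA\circ\iota$. In
particular $\iota$ permutes the polar lines on which $w$ is not constant.

Let $\ell$ be such a line through $(z_0,1)$ with $\Re(z_0)>1/2$. It is defined
over $\R$ by Lemma \ref{bfn}. On $\ell$ the quantity $z+w/2$ is an affine
function of $w$ which exceeds $1$ at $w=1$. It therefore exceeds $1$ at $w=2$ or
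at $w=-1$. Hence $\ell$ or $\iota(\ell)$ contains a point with $z>0$ and $w>2$.
By Lemma \ref{largew} that line is one of $z=\frac16,\frac56,1$, and it is simple.
The images of these three lines under $\iota$ meet $w=1$ at points with
$z\le1/2$. This proves (2).
\end{proof}

\subsection{A multiple Dirichlet series}\label{ss:mds}

For $d\in k^\times/k^{\times2}$ let $\chi_d$ be the corresponding quadratic
character, and let $\gf_d$ be the prime-to-$S$ part of its conductor. For a
function $\vp$ on $k_v^\times/k_v^{\times2}$ let $\widehat\vp$ be its unitary
Fourier transform with respect to the Hilbert symbol. Put
\[
\gamma_v(s,d)=c_v(d)^{1/2-s}\,L_v(1-s,\chi_d)/L_v(s,\chi_d).
\]
Here $c_v(d)$ is the norm of the product of the local conductor and the local
different if $v$ is finite, and $c_v(d)=1$ otherwise.

Let $\Gamma_1(s)=\Gamma_3(s)$ be multiplication by $\gamma_v(s,\cdot)$, and let
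$\Gamma_2(s)$ be its conjugate by the Fourier transform. These operators are
holomorphic and of polynomial growth in vertical strips for $\Re(s)<1$. They are
invertible for $0<\Re(s)<1$.

For $v\notin S$ we consider only functions of the value
$\chi_d(v)\in\{1,-1,0\}$, and we write $\vp(\pm)$ and $\vp(0)$ for their values.
A basis of this space is
\[
\be_0=\chi_d(v)^2,\qquad \be_1=\chi_d(v),\qquad \be_2=1-\chi_d(v)^2 .
\]
The Fourier transform fixes $\be_0$ and exchanges $\be_1$ and $\be_2$. For
$-\ve\le\Re(s)\le1/2$ write
$(1\mp q^{-s})/(1\mp q^{s-1})=a(s)\pm b(s)$. Then
\begin{equation}\label{ab}
a(s)=1+O(q^{-1}),\qquad b(s)=-q^{-s}+O(q^{\Re(s)-1}),
\end{equation}
and
\begin{equation}\label{Gam}
\begin{aligned}
\Gamma_1(s)&:\ \be_0\mapsto a\be_0+b\be_1,& \be_1&\mapsto b\be_0+a\be_1,&
\be_2&\mapsto q^{1/2-s}\be_2,\\
\Gamma_2(s)&:\ \be_0\mapsto a\be_0+b\be_2,& \be_1&\mapsto q^{1/2-s}\be_1,&
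\be_2&\mapsto b\be_0+a\be_2 .
\end{aligned}
\end{equation}

Let $\bs=(s_1,s_2,s_3)$, $\sigma_i=\Re(s_i)$, $y_i=q^{-s_i}$ and
$p=qy_1y_2^2y_3$. We define
\begin{gather*}
\vp^0_v(\pm;\bs)=\frac{(1+p)(1+p/q)\mp(y_1+y_3)(y_2^2+p)}{(1\mp y_1)(1\mp y_3)J},
\qquad \vp_v^0(0;\bs)=\frac{y_2(1+p)}J,\\
J=(1-y_2^2)(1-qy_1^2y_2^2)(1-qy_2^2y_3^2)(1-q^2y_1^2y_2^2y_3^2).
\end{gather*}
Let $\sr_i$ be the map which replaces $s_i$ by $1-s_i$, and $s_j$ by
$s_i+s_j-\frac12$ for $|i-j|=1$. These maps generate the Weyl group of type
$A_3$. Put $\Pi(\bs)=\prod t(1-t)$, where $t$ runs through
\[
s_1,\quad s_2,\quad s_3,\quad s_1+s_2-\tfrac12,\quad s_2+s_3-\tfrac12,\quad
s_1+s_2+s_3-1 .
\]
This polynomial is invariant under the $\sr_i$.

We claim that
\begin{equation}\label{eigen}
\Gamma_i(s_i)\vp_v^0(\,\cdot\,;\bs)=\vp^0_v(\,\cdot\,;\sr_i\bs).
\end{equation}
For $i=1,3$ this holds because $\sr_i$ fixes $p$, $J$ and $(y_1+y_3)(y_2^2+p)$.
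For $i=2$ put $y=y_1y_2y_3$ and $J'=J(1-y_1^2)(1-y_3^2)/(1-y_2^2)$. Then
\begin{align*}
\widehat{\vp^0_v}(\pm)&=
\frac{(1+y_1y_3)(1+p)(1\pm y)\mp(y_1+y_3)^2y_2(1\pm qy)}{(1\mp y_2)J'},\\
\widehat{\vp^0_v}(0)&=\frac{(y_1+y_3)(1-qy^2)}{J'} .
\end{align*}
The map $\sr_2$ fixes $y$, $J'$ and $(y_1+y_3)^2y_2$, and it exchanges $p$ and
$y_1y_3$. This gives \eqref{eigen}.

Let $\gn$ be a squarefree ideal. Let $\vp_S$ be a function on
$k_S^\times/k_S^{\times2}$ and let $\vp_\gn=\bigotimes_{v\mid\gn}\vp_v$. For large
$\sigma_i$ we put
\[
\cD(\vp_S\otimes\vp_\gn;\bs)=\sum_{d\in k^\times/k^{\times2}}\vp_S(d)\vp_\gn(d)
\prod_{v\notin S,\ v\nmid\gn}\vp^0_v(d;\bs).
\]
Each Euler product is continued by factoring out $L(s_1,\chi_d)L(s_3,\chi_d)$.
We write $\cD_{<X}$ for the finite sum over the $d$ with $\N\gf_d<X$. Thus
$\cD_{<1}=0$.

\begin{prop}\label{A3}
For $\vp=\vp_S\otimes\vp_\gn$, the function $\Pi(\bs)\cD(\vp;\bs)$ is entire and
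tame, and
\[
\cD(\vp;\bs)=\cD(\Gamma_i(s_i)\vp;\sr_i\bs)\qquad(i=1,2,3).
\]
Here $\Gamma_i$ acts at every place in $S$ and every place dividing $\gn$.
\end{prop}

\begin{proof}
Let $C$ be large. By the convexity bound for $L(s,\chi_d)$, the function $\Pi\cD$
is tame over the region $\sigma_2>C(1+\max(0,-\sigma_1,-\sigma_3))$. Quadratic
characters have root number $1$. So \eqref{eigen} gives the functional equations
for $i=1,3$ term by term.

By class field theory, $k^\times/k^{\times2}$ is a discrete cocompact subgroup of
$\A^\times/\A^{\times2}$, and it is its own annihilator for the Hilbert symbol.
For large $\sigma_i$ we may therefore apply Poisson summation, which replaces all
local functions by their Fourier transforms. In the new sum we factor out
$L(s_2,\chi_d)$. This shows that $\Pi\cD$ is tame over the region
$\sigma_1,\sigma_3>C(1+\max(0,-\sigma_2))$, and gives the functional equation for
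$i=2$.

The two regions meet. So there is a convex open set $\mathcal U\subset\R^3$,
containing both, over which $\Pi\cD$ is tame for every $\vp$. This set meets each
wall $\sigma_i=1/2$. The functional equation extends all these functions to
$\sr_i(\mathcal U\cap\{\sigma_i>0\})$, and Bochner's theorem lets us replace
$\mathcal U$ by the convex hull of the union.

We repeat this along reduced words. Starting from a point with all $\sigma_i$
large, each reflection is applied at a point where the corresponding $\sigma_i$
exceeds $1/2$. After finitely many steps $\mathcal U$ contains all Weyl
translates of an orthant, so $\mathcal U=\R^3$.
\end{proof}

\subsection{A mean value estimate}\label{ss:mean}

The quadratic large sieve is due to Heath-Brown \cite{HB} over $\Q$ and to
Goldmakher and Louvel \cite[Theorem 1.1]{GL} over number fields. It gives
\begin{equation}\label{LS}
\sum_{\substack{\N\gn\le Y\\ \gn\text{ squarefree}}}
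\Bigl|\sum_{\N\gf_d\le X}c_d\chi_d(\gn)\Bigr|^2
\ll(XY)^\ve(X+Y)\sum_d|c_d|^2 ,
\end{equation}
since every $\chi_d$ is a member of their Hecke family times one of finitely many
characters. As in \cite[Theorem 2]{HB}, the dual inequality and the approximate
functional equation for $L(s,\chi_d)^2$ give
\begin{equation}\label{fourth}
\sum_{\N\gf_d\le X}|(1-s)L(s,\chi_d)|^4\ll X^{1+\ve}(1+|s|)^{C}
\qquad(\Re(s)\ge\tfrac12).
\end{equation}

For $v\notin S$ we use the norm
\[
\|c_0\be_0+c_1\be_1+c_2\be_2\|=\max\bigl(q^{1/2}|c_0|,\ |c_1|,\ q^{1/2}|c_2|\bigr).
\]

\begin{prop}\label{mean}
Let $|\vp_S|\le1$. For each squarefree $\gn$ let $\vp_\gn$ be any product of local
functions of norm at most $1$. Let $\Re(\bs)$ lie in a compact subset of
$\{\sigma_1,\sigma_3\ge\frac12,\ \frac12<\sigma_2\le1\}$. Then for $Y\geq1$ and
$1\le X\le2Y$,
\[
\sum_{\N\gn\le Y}\bigl|\Pi(\bs)(\cD-\cD_{<X})(\vp_S\otimes\vp_\gn;\bs)\bigr|
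\ll Y^{1+\ve}X^{1/2-\sigma_2}e^{\ve|\bs|^2}.
\]
\end{prop}

\begin{proof}
Fix constants $\omega_\gn$ of modulus $1$, and put
$\cG=\Pi\sum_{\N\gn\le Y}\omega_\gn\cD(\vp_S\otimes\vp_\gn)$. Define $\cG_{<X}$
in the same way. It suffices to bound $\cG-\cG_{<X}$ uniformly in the
$\omega_\gn$. In Steps 1 and 2 we omit factors which are polynomial in $|\bs|$.

{\it Step 1: the defining series.}
Let $\sigma_1,\sigma_3\ge\frac12$ and $\frac12+\ve\le\sigma_2\le1+\ve$. Then
$\vp_v^0(\pm)=1+O(q^{-1/2})$ and $|\vp^0_v(0)|\asymp q^{-\sigma_2}$. So if
$\|\vp_v\|\le1$, we have
\[
\vp_v/\vp^0_v=O(q^{-1/2})\cdot1+O(1)\,\be_1+O(q^{\sigma_2-1/2})\,\be_2 ,
\]
with coefficients independent of $d$. Put
$c_d=\Pi(\bs)\vp_S(d)\prod_{v\notin S}\vp_v^0(d;\bs)$. The part of $\cG$ with
$X'\le\N\gf_d<2X'$ is
\[
\ll Y^\ve\sum_{\N(\gn_0\gn_1\gn_2)\le Y}\N\gn_0^{-1/2}\,\N\gn_2^{\sigma_2-1/2}
\Bigl|\sum_{\substack{X'\le\N\gf_d<2X'\\ \gn_2\mid\gf_d}}c_d\chi_d(\gn_1)\Bigr| .
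\]

Restrict to $\N\gn_i\asymp Y_i$. Dividing $d$ by a generator of $\gn_2$ turns the
inner sum into one of length $X'/Y_2$. We apply Cauchy's inequality and \eqref{LS}
to the sum over $\gn_1$, and then Cauchy's inequality to the sum over $\gn_2$. By
\eqref{fourth}, $\sum|c_d|^2$ is $\ll X'^{\,1-2\sigma_2}$ up to an arbitrarily
small power of $X'$. Apart from such powers, the result is
\[
Y_0^{1/2}\,Y_2^{\sigma_2-1/2}\cdot Y_1^{1/2}(X'/Y_2+Y_1)^{1/2}\cdot
Y_2^{1/2}X'^{\,1/2-\sigma_2}.
\]
So the dyadic part is
$\ll Y^{1/2+O(\ve)}X'^{\,1/2-\sigma_2+\ve/2}(X'+Y)^{1/2}$. Summing over $X'$, we
obtain for $X\le2Y$
\begin{align}
\cG_{<X}&\ll Y^{1+O(\ve)}&&(\tfrac12+\ve\le\sigma_2\le1+\ve),\label{head}\\
\cG-\cG_{<X}&\ll Y^{1+O(\ve)}X^{-1/2}&&(\sigma_2=1+\ve).\label{tail}
\end{align}

{\it Step 2: the center.}
Let $\sigma_1=\sigma_3=\frac12$ and $-\ve\le\sigma_2\le\frac12$. We use the
functional equation for
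\[
\sr_2\sr_1\sr_3\sr_2\bs=(s_3,\ 2-s_1-s_2-s_3,\ s_1).
\]
Its operator is $\Gamma_2\Gamma_1\Gamma_3\Gamma_2$, and all four arguments have
real part $\sigma_2$. Put $c=q^{1/2-\sigma_2}$. By \eqref{ab} and \eqref{Gam}, in
the basis $q^{-1/2}\be_0,\ \be_1,\ q^{-1/2}\be_2$ we have the entrywise bounds
\[
\Gamma_2\lesssim\begin{pmatrix}1&0&1\\0&c&0\\1&0&1\end{pmatrix},\qquad
\Gamma_1\Gamma_3\lesssim\begin{pmatrix}1&c&0\\1&1&0\\0&0&c^2\end{pmatrix}.
\]
So the product of the four operators has norm $\lesssim c^2$.

Thus $\cG$ equals a sum $\cG^*$ of the same shape. Its middle variable has real
part $1-\sigma_2$, and the product of the norms of its local functions is
$\ll Y^{1-2\sigma_2+O(\ve)}$. By \eqref{head} and \eqref{tail},
\[
\cG^*_{<Y}\ll Y^{1+O(\ve)}\quad(\sigma_2=\tfrac12-\ve),\qquad
\cG^*-\cG^*_{<Y}\ll Y^{3/2+O(\ve)}\quad(\sigma_2=-\ve).
\]

Now let $\Re(\bs)=(\frac12,\frac12+\ve,\frac12)$. Cauchy's formula gives
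\[
\cG(\bs)=\frac1{2\pi i}\Bigl(\int_{\Re(t)=\frac12+2\ve}-\int_{\Re(t)=\frac12-\ve}\Bigr)
\cG(s_1,t,s_3)\,Y^{t-s_2}e^{(t-s_2)^2}\frac{dt}{t-s_2}.
\]
In the first integral we keep $\cG_{<Y}$ in place and move $\cG-\cG_{<Y}$ to
$\Re(t)=1+\ve$. In the second we keep $\cG^*_{<Y}$ and move $\cG^*-\cG^*_{<Y}$ to
$\Re(t)=-\ve$. No pole is crossed. Each of the four integrals is
$\ll Y^{1+O(\ve)}$. By \eqref{head}, so is $\cG-\cG_{<X}$ at such a point $\bs$.

{\it Step 3: interpolation.}
Every $\Re(\bs)$ in the statement lies on a segment from
$(\frac12,\frac12+\ve,\frac12)$ to a point where \eqref{tail} holds. We multiply
$\cG-\cG_{<X}$ by $\exp(\ve\sum s_i^2)$ and apply the three lines theorem along
this segment. This gives the assertion after renaming $\ve$.
\end{proof}

\subsection{Contribution from reducible orbits}\label{ss:red}

In this subsection $\sigma=\Re(z)\ge3/16$ and $\Re(w)\ge1-\ve$. Unless another
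point is indicated, $\vp_v^0$, $\Pi$ and $\cD$ are evaluated at $\bs=(w,z,2z)$. We
write $k_v[\sqrt d]$ for the \'etale algebra $k_v[t]/(t^2-d)$, and we put
$\eta=qu^2-u$.

\begin{lem}\label{match}
For $v\notin S$ we have
$\Xi_v(k_v\times k_v[\sqrt d])=\alpha_v\bigl(\vp_v^0(d)+\delta_v(d)\bigr)$. Here
$\alpha_v$ and $\delta_v$ are holomorphic in $(z,w)$, the factor $\alpha_v$ is
independent of $d$, and
\begin{gather*}
\alpha_v=\frac{1+T}{(1-u)^2(1-q^2u^2T^2)}\bigl(1+\tO(q^{-9/8})\bigr),\\
\delta_v=\eta T\be_1+\eta\tau\vp^0_v
+\tO(\cE)\be_0+\tO(\cE)\be_1+\tO(q^{-\sigma}\cE)\be_2 .
\end{gather*}
\end{lem}

\begin{proof}
At $\bs=(w,z,2z)$ we have $y_1=u$, $y_2^2=y_3=T$ and $p=quT^2$. Hence
\begin{gather*}
J=(1-T)(1-qu^2T)(1-\tau)(1-q^2u^2T^3),\\
(u+T)(T+p)=T^2(1+p)+u(T+\tau-\tau T)+up .
\end{gather*}
With $\chi=\chi_d(v)$ and $E=k_v\times k_v[\sqrt d]$, it follows that
\begin{equation}\label{phi0}
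\vp^0_v(d)=\frac{(1+p)|d_E|^z}{J}\cdot\frac{1-\chi T^2}{1-\chi T}
\bigl(1+\chi u(1-\tau)(1-T)+\tO(\cE)\bigr).
\end{equation}
Put
\[
\alpha_v=\frac{\alpha'}{1+\eta\tau}\cdot
\frac{(1+T)(1-qu^2T)(1-q^2u^2T^3)}{(1-p^2)(1-q^2u^2T^2)} .
\]
This has the stated size. Comparing \eqref{phi0} with Proposition \ref{local} (2)
gives
\[
\Xi_v(E)=\alpha_v(1+\eta\tau)\,\vp_v^0(d)\bigl(1+\chi(1-\tau)\eta T+\tO(\cE)\bigr).
\]
Finally $\eta\lesssim q^{-1}$, $\vp^0_v(0)\ll q^{-\sigma}$ and
$(1-\tau)\vp^0_v(\pm)=1+\tO(|T|+q^{-1})$. These give the formula for $\delta_v$.
\end{proof}

Let $\alpha=\prod_{v\notin S}\alpha_v$ and
$\xi_{\rm spl}=\prod_{v\notin S}\Xi_v(k_v^3)$. By Lemma \ref{match} and
\eqref{phi0},
\begin{align}
\alpha&=\zeta^S(w)^2\,\frac{\zeta^S(2z)\,\zeta^S(4z+2w-2)}{\zeta^S(4z)}\,h_1(z,w),
\label{alpha}\\
\xi_{\rm spl}&=\alpha\,\zeta^S(w)\,
\frac{\zeta^S(2z)^2\,\zeta^S(6z-1)\,\zeta^S(4z+w-1)}{\zeta^S(4z)}\,h_2(z,w),
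\label{split}
\end{align}
where $h_1$ and $h_2$ are holomorphic and nowhere zero for $\sigma>3/16$ and
$\Re(w)>1-\ve$.

Given $\cA$, let $\vp_S(d)$ be $1$ if $k_S\times k_S[\sqrt d]\cong\cA$, and $0$
otherwise. For $\sigma\ge2$ put
\begin{equation}\label{Rdef}
\cR_\cA(z,w)=\sum_d\vp_S(d)\prod_{v\notin S}(\vp_v^0+\delta_v)(d)
=\sum_{\gn\text{ squarefree}}\cD(\vp_S\otimes\delta_\gn).
\end{equation}
The algebra $k\times k[\sqrt d]$ has $2$ automorphisms if $d\ne1$, and $6$ if
$d=1$. Therefore
\begin{equation}\label{decomp}
\xi_\cA^{(3)}=\xi_\cA-|\Aut\cA|
\Bigl(\frac12\,\alpha\,\cR_\cA-\frac13\,\vp_S(1)\,\xi_{\rm spl}\Bigr).
\end{equation}

To continue $\cR_\cA$ we pass to a point where Proposition \ref{mean} applies. For
$3/16\le\sigma<1/4$ put
\[
\bs'=\sr_3\sr_2\sr_3(w,z,2z)=(3z+w-1,\ 1-2z,\ 1-z),\qquad
\vp^*=\Gamma_3(z)\Gamma_2(3z-\tfrac12)\Gamma_3(2z)\vp .
\]
By Proposition \ref{A3}, $\cD(\vp)=\cD(\vp^*;\bs')$.

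\begin{lem}\label{dual}
For $3/16\le\sigma<1/4$ we have $\delta_v^*=\beta_v\be_1+\psi_v$, where
\[
\beta_v=q^{2-2w-5z}-q^{1-w-5z},\qquad \|\psi_v\|\lesssim q^{1/2-8\sigma}.
\]
In particular $\|\delta^*_v\|\lesssim q^{-5\sigma}$.
\end{lem}

\begin{proof}
In this range $\cE\ll q^{-1-4\sigma}$, and $\beta_v=q^{1-3z}\eta T$. We apply the
three operators in turn to $\delta_v-\eta\tau\vp_v^0$. By \eqref{ab} and
\eqref{Gam}, the coefficients after each step are as follows.
\[
\begin{array}{l|ccc}
&\be_0&\be_1&\be_2\\ \hline
\Gamma_3(2z)&\tO(\cE)&\eta T+\tO(\cE)&\tO(q^{1/2-3\sigma}\cE)\\
\Gamma_2(3z-\frac12)&\tO(\cE)&\beta_v+\tO(q^{-7\sigma})&\tO(q^{1/2-3\sigma}\cE)\\
\Gamma_3(z)&-q^{-z}\beta_v+\tO(q^{-8\sigma})&\beta_v+\tO(q^{-7\sigma})&\tO(q^{-8\sigma})
\end{array}
\]
By \eqref{eigen}, the remaining term $\eta\tau\vp^0_v$ is sent to
$\eta\tau\vp^0_v(\,\cdot\,;\bs')$. We have
$\|\vp_v^0(\,\cdot\,;\bs')-\be_0\|\ll1$ and
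$\eta\tau=q^{-z}\beta_v\lesssim q^{-6\sigma}$. So this term cancels
$-q^{-z}\beta_v\be_0$, up to an error of norm
$\lesssim q^{-6\sigma}\le q^{1/2-8\sigma}$.
\end{proof}

\begin{prop}\label{red}
\begin{enumerate}[{\rm (1)}]
\item The function $\Pi\,\cR_\cA$ extends holomorphically to a neighborhood of
$\{\sigma>1/5,\ \Re(w)\ge1\}$.
\item Let $\theta<1$ be admissible. In a neighborhood of
$\{\theta/(1+4\theta)<\sigma<1/4,\ w=1\}$, the function $\cR_\cA$ is continued by
\[
\cR_\cA=\frac{\cR_0}{\Pi}+\cR_1\,\frac{\zeta^S(5z+2w-2)}{\zeta^S(5z+w-1)},
\]
with $\cR_0$ and $\cR_1$ holomorphic. At $(z,w)=(\frac15,1)$ the value of $\cR_1$
is a non-zero multiple of $\vp_S^*(1)\zeta_k(3/5)\zeta_k(4/5)$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Let $w$ lie in a compact set. Let $\cR_Y$ be $e^{z^2}\Pi$ times the part of the
last sum in \eqref{Rdef} with $Y\le\N\gn<2Y$. By Proposition \ref{A3} it is
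holomorphic for $\sigma>3/16$ and bounded in vertical strips.

On $\sigma=2$ we have $\delta_v/\vp^0_v\lesssim q^{-2}$, so $\cR_Y\ll Y^{-1/2}$. On
a line $\sigma=\sigma_0\in(\frac15,\frac14)$, Lemma \ref{dual} and Proposition
\ref{mean} with $X=1$ give $\cR_Y\ll Y^{1-5\sigma_0+O(\ve)}$. For small $\ve$ both
exponents are negative. By the maximum principle, the sum over $Y=1,2,4,\dots$
converges uniformly between the two lines.

(2) Let $z$ lie in a compact subset of $3/16<\sigma<1/4$, and let $|w-1|<\ve$. For
$\sigma>1/5$ and small $\ve$, Lemma \ref{dual} and Proposition \ref{mean} give the
absolutely convergent expansion
\[
\cR_\cA=\sum_{\gn_1,\gn_2}\beta_{\gn_1}\,
\cD\Bigl(\vp_S^*\otimes\bigotimes_{v\mid\gn_1}\be_1\otimes\psi_{\gn_2};\bs'\Bigr),
\qquad\beta_{\gn_1}=\prod_{v\mid\gn_1}\beta_v ,
\]
where $\gn_1\gn_2$ is squarefree. We insert a smooth dyadic partition of unity in
$\N\gn_1$. In the part with $\N\gn_1\asymp Y$ we write
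$\cD=(\cD-\cD_{<X})+\cD_{<X}$, where $X=2Y^{2-2\theta}$.

Consider first $\cD-\cD_{<X}$. By Proposition \ref{mean}, the terms with
$\N\gn_2\asymp Y'$, multiplied by $\Pi$, contribute
\[
\ll(YY')^{O(\ve)}\,Y^{1-5\sigma}X^{2\sigma-1/2}\,Y'^{\,3/2-8\sigma}
\ll(YY')^{O(\ve)}\,Y^{\theta-(1+4\theta)\sigma}\,Y'^{\,3/2-8\sigma}.
\]
This is summable over dyadic $Y,Y'$ when $\sigma>\theta/(1+4\theta)$, because
$\theta/(1+4\theta)\geq3/16$.

In $\cD_{<X}$ we fix $d$ and sum over $\gn_2$. Put
$g_v=\vp^0_v(\,\cdot\,;\bs')+\psi_v$ and
$C_d=\vp_S^*(d)\prod_{v\notin S}g_v(d)$. By \eqref{fourth},
$\sum_{\N\gf_d<X}|C_d|\ll X^{2\sigma+\ve}$. The contribution of $d$ is $C_d$ times
the smoothed sum, over $\N\gn_1\asymp Y$, of the coefficients of the following
Dirichlet series in $t$:
\[
\prod_{v\notin S,\ v\nmid\gf_d}\Bigl(1+\frac{\beta_v\chi_d(v)q^{-t}}{g_v(d)}\Bigr)
=\frac{L^S(5z+2w-2+t,\chi_d)}{L^S(5z+w-1+t,\chi_d)}\,h_d(t).
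\]
Since $g_v(\pm)=1+O(q^{-1/2})$, the function $h_d$ is holomorphic for
$\Re(5z+t)>2/3$ and bounded there uniformly in $d$. It equals $1$ when $w=1$.

Let $d\ne1$. Since $\theta$ is admissible, the Borel--Carath\'eodory and three
circles theorems give
\[
L^S(s,\chi_d)^{\pm1}\ll(\N\gf_d(1+|s|))^\ve\qquad(\Re(s)\ge\theta+\ve).
\]
By Mellin inversion the smoothed sum is $\ll Y^{\theta-5\sigma+O(\ve)}$. So all
$d\ne1$ together contribute
\[
\ll X^{2\sigma}Y^{\theta-5\sigma+O(\ve)}\ll Y^{\theta-(1+4\theta)\sigma+O(\ve)},
\]
which is summable in the same range. The terms considered so far make up
$\cR_0/\Pi$.

The class $d=1$ occurs for every $Y$. Its contributions add up to $C_1$ times the
Euler product at $t=0$. We therefore take $\cR_1=C_1\,h_{d}(0)$ with $d=1$.
Finally, $C_1$ is $\vp_S^*(1)\zeta^S(3z+w-1)\zeta^S(1-z)$ times an absolutely
convergent product with non-zero factors.
\end{proof}

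\subsection{The principal part formula}\label{ss:ppf}

Put $\Xi_\cA(z)=\Res_{w=1}\xi_\cA^{(3)}(z,w)$. For $f\in U_{k_S}$ let $\omega(f)$
be the mean of $|(gf)(1,0)|^{-2/3}$ as $g$ runs over the standard maximal compact
subgroup of $\gl(2)_{k_S}$.

\begin{thm}\label{ppf}
Let $\theta$ be admissible.
\begin{enumerate}[{\rm (1)}]
\item The function
\[
(z-1)(6z-5)(2z-1)^6(3z-1)^3(4z-1)^4(5z-1)\,\zeta_k(4z)^2\,\Xi_\cA(z)
\]
extends holomorphically to $\Re(z)>\theta/(1+4\theta)$.
\item We have $\Res_{z=1}\Xi_\cA=\rho^2/2$, and for almost all $f\in U_\cA$,
\[
|\Delta(f)|^{-1/6}\Res_{z=5/6}\Xi_\cA
=\frac{\rho}{6\gV_2}\,
\frac{\zeta^S(1/3)\zeta^S(4/3)\zeta^S(7/3)}{\zeta^S(2)\zeta^S(3)}\,\omega(f).
\]
\item If $\theta<1$ and $\zeta_k(3/5)\zeta_k(4/5)\ne0$, then $\Xi_\cA$ has a simple
pole at $z=1/5$ for some $\cA$.
\end{enumerate}
\end{thm}

\begin{proof}
(1) We take the residue at $w=1$ of each of the three terms in \eqref{decomp}. Each
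has a pole of order at most $3$ along $w=1$. So if $n\geq1$ other polar lines pass
through $(z_0,1)$, counted with multiplicity, then the residue has a pole of order
at most $n+2$ at $z_0$. If these lines are all equal to $z=z_0$, the order is at
most $n$.

For $\xi_\cA$ we use Proposition \ref{allorbits}, Lemma \ref{bfn} and \eqref{bV}.
The poles of the residue lie in $\frac16\Z$. Those to the right of $1/2$ are simple
and lie at $1$ or $5/6$. At $1/2$ we have $n\le4$, and at $1/3$ we have $n\le1$.

For $\alpha\cR_\cA$ we use Proposition \ref{red} and \eqref{alpha}. Apart from
$w=1$, the zero lines of $\Pi$ which meet $w=1$ in our region are
\[
z=1,\qquad 2z=1,\qquad z+w=\tfrac32,\qquad 3z=\tfrac32,\qquad 3z+w=2 .
\]
Together with $\zeta^S(2z)$ they give poles at $1,\frac12,\frac13$ of orders at
most $1,6,3$. The factors $\zeta^S(2z)^3\zeta^S(6z-1)$ of $\xi_{\rm spl}$ stay
within these bounds.

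In both $\alpha\cR_\cA$ and $\xi_{\rm spl}$, the factors with argument near $4z$ are
differentiated at most twice in $w$. They become holomorphic after multiplication
by $(4z-1)^4\zeta_k(4z)^2$.

It remains to consider the term with $\cR_1$. Since $\alpha$ has a double pole at
$w=1$, its residue is
\begin{equation}\label{newpole}
\Res_{w=1}(\alpha\cR_1)
+\rho^2\,\zeta^S(2z)\,h_1(z,1)\,\cR_1(z,1)\,\frac{(\zeta^S)'}{\zeta^S}(5z),
\end{equation}
with $h_1$ as in \eqref{alpha}. In our region $\Re(5z)>\theta$, so the last factor
has only the simple pole at $z=1/5$. This proves (1).

(2) Let $\mathfrak a_i$ be the ideal of the coefficients of $X$ in $\Lambda_i$. The
Hermite normal form gives
$\sum_{\Lambda_1}n_1^{-s}\N\mathfrak a_1^{1-a}=\zeta^S(s-1)\zeta^S(s-1+a)$. Hence
\[
e(w,a):=\sum_{\Lambda_1,\Lambda_2}c(\Lambda_1,\Lambda_2)\,
\N(\mathfrak a_1\mathfrak a_2)^{1-a}
=\frac{\zeta^S(w)\zeta^S(2w)\zeta^S(3w)\zeta^S(w+a)\zeta^S(2w+a)}
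{\zeta^S(2)^2\zeta^S(3)^2}.
\]

Let $\Re(w)$ be large. We have $\mu_\cL\le(n_1n_2)^21_{U_\co}$. So we may let
$z\downarrow1$ term by term in the version of \eqref{lattsum} for fields. By
Theorem \ref{wright},
\[
\Res_{z=1}\xi^{(3)}_\cA=\frac\rho2\,e(w,1).
\]
The leading coefficients of $\cL$ form the ideal $\mathfrak a_1\mathfrak a_2$.
Therefore
\[
\Sigma(\Psi_S\otimes\mu_\cL)=\rho^{-1}\zeta^S(1/3)\,
\N(\mathfrak a_1\mathfrak a_2)^{2/3}\int\Psi_S\,\omega\,df .
\]
The reducible terms in \eqref{decomp} have no pole along $z=5/6$, and $\Psi_S$ is
arbitrary. So Lemma \ref{largew} and Theorem \ref{wright} give
\[
|\Delta(f)|^{-1/6}\Res_{z=5/6}\xi_\cA^{(3)}
=\frac{\zeta^S(1/3)}{6\gV_2}\,e(w,\tfrac13)\,\omega(f).
\]

By Propositions \ref{allorbits} and \ref{red} (1), both residue formulas continue in
$w$ to a neighborhood of $\Re(w)\ge1$. For $z_0=1$ and $z_0=5/6$, the only polar
lines through $(z_0,1)$ are $w=1$ and $z=z_0$. So the residues in $z$ and $w$
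commute, and (2) follows.

(3) At $z=1/5$ the three arguments $2z$, $3z-\frac12$ and $z$ lie in $(0,1)$. So the
map $\vp_S\mapsto\vp_S^*$ is invertible. As $\cA$ varies, the functions $\vp_S$
include the characteristic function of every square class. Hence $\vp_S^*(1)\ne0$
for some $\cA$.

By the functional equation, $\zeta_k(2/5)\ne0$. By Proposition \ref{red} (2), the
second term of \eqref{newpole} then has a simple pole at $1/5$. Since
$\zeta_k(4/5)\ne0$, all the other terms considered in (1) are holomorphic there.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Put $s=12z+6$ in Proposition \ref{residue}. The local integrals there are
holomorphic for $\Re(z)>1/6$. So (1) follows from Theorem \ref{ppf} (1).

By Theorem \ref{ppf} (2), the residue at $s=18$ is $\int\Phi$, and the residue at
$s=16$ is
\[
\frac1{3\gV_2}\cdot
\frac{\zeta^S(1/3)\zeta^S(4/3)\zeta^S(7/3)}{\rho\,\zeta^S(2)\zeta^S(3)}
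\int_{V_{k_S}}\mathrm M\Phi_S(x)\,|\det x_1|^{-2/3}\,dx .
\]
The factor of $Z_{\rm GJ}(\Phi^\flat,a)$ at $v\notin S$ is
$\zeta_v(a)\zeta_v(a-1)\zeta_v(a-2)/(\zeta_v(2)\zeta_v(3))$. So this expression
equals $Z_{\rm GJ}(\Phi^\flat,7/3)/(3\gV_2)$, which proves (2).

For (3), take $\cA$ as in Theorem \ref{ppf} (3), and take $\Phi_S\ge0$ non-zero with
compact support in $V_\cA$.
\end{proof}

\begin{rem}\label{compare}
In \cite{T1} the quotient $G_\A^0/G_k$ has volume $\tau(G_1)\gV_2$, and for
$\Phi=\mathrm M\Phi$ the residues at $18$ and $16$ are
$\tau(G_1)\gV_2\widehat\Phi(0)$ and $Z_W(\mathcal R_W\widehat\Phi,2)$. The latter is
$\tau(G_1)/3$ times the Godement--Jacquet integral, at $a=2/3$, of the Fourier
transform of $\Phi^\flat$. Dividing by the volume and applying the functional
equation $a\mapsto3-a$, we obtain the two expressions in Theorem \ref{main} (2).
\end{rem}

\begin{thebibliography}{99}

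\bibitem{Ah} V. Ahlquist, {\em Averages of Artin characters and their relation to
the Davenport--Heilbronn theorem}, arXiv:2610.01837.

\bibitem{CG} G. Chinta and P. E. Gunnells, {\em Weyl group multiple Dirichlet series
constructed from quadratic characters}, Invent. Math. {\bf 167} (2007).

\bibitem{DW} B. Datskovsky and D. J. Wright, {\em The adelic zeta function associated
to the space of binary cubic forms II: Local theory}, J. Reine Angew. Math.
{\bf 367} (1986); {\em Density of discriminants of cubic extensions}, ibid.
{\bf 386} (1988).

\bibitem{DE} T. Deng and M. Espinosa, {\em Yun's zeta function and the overorder zeta
function for Gorenstein cubic orders}, arXiv:2608.22431.

\bibitem{DGH} A. Diaconu, D. Goldfeld and J. Hoffstein, {\em Multiple Dirichlet series
and moments of zeta and $L$-functions}, Compositio Math. {\bf 139} (2003).

\bibitem{FL} T. Finis and E. Lapid, {\em On the convergence of zeta functions of
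prehomogeneous vector spaces}, arXiv:2405.04153.

\bibitem{GJ} R. Godement and H. Jacquet, {\em Zeta functions of simple algebras},
Lecture Notes in Math. {\bf 260}, Springer, 1972.

\bibitem{GL} L. Goldmakher and B. Louvel, {\em A quadratic large sieve inequality over
number fields}, Math. Proc. Cambridge Philos. Soc. {\bf 154} (2013).

\bibitem{HB} D. R. Heath-Brown, {\em A mean value estimate for real character sums},
Acta Arith. {\bf 72} (1995).

\bibitem{JZ} H. Jacquet and D. Zagier, {\em Eisenstein series and the Selberg trace
formula II}, Trans. Amer. Math. Soc. {\bf 300} (1987).

\bibitem{KTW} H. H. Kim, M. Tsuzuki and S. Wakatsuki, {\em The Shintani double zeta
functions}, Forum Math. {\bf 34} (2022).

\bibitem{Ki} T. Kimura, {\em The $b$-functions and holonomy diagrams of irreducible
regular prehomogeneous vector spaces}, Nagoya Math. J. {\bf 85} (1982).

\bibitem{Ko} J. Koll\'ar, {\em Singularities of pairs}, Proc. Sympos. Pure Math.
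{\bf 62}, Part 1, Amer. Math. Soc., 1997.

\bibitem{OA} OpenAI, {\em The quasi-Riemann hypothesis: a zero-free half-plane
$\Re s>7/8$}, preprint, 2026, \texttt{github.com/openai/math}.

\bibitem{HS} H. Saito, {\em Convergence of the zeta functions of prehomogeneous vector
spaces}, Nagoya Math. J. {\bf 170} (2003).

\bibitem{FS} F. Sato, {\em Zeta functions in several variables associated with
prehomogeneous vector spaces I: Functional equations}, T\^ohoku Math. J. {\bf 34}
(1982).

\bibitem{MS} M. Sato, {\em Theory of prehomogeneous vector spaces (algebraic part)},
notes by T. Shintani, translated by M. Muro, Nagoya Math. J. {\bf 120} (1990).

\bibitem{SST} A. Shankar, A. S\"odergren and N. Templier, {\em Central values of zeta
functions of non-Galois cubic fields}, arXiv:2107.10900.

\bibitem{Sh} T. Shintani, {\em On Dirichlet series whose coefficients are class numbers
of integral binary cubic forms}, J. Math. Soc. Japan {\bf 24} (1972).

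\bibitem{SW} M. Suzuki and S. Wakatsuki, {\em Zeta functions and nonvanishing theorems
for toric periods on $\mathrm{GL}_2$}, arXiv:2005.02017.

\bibitem{T1} T. Taniguchi, {\em On the zeta functions of prehomogeneous vector spaces
for a pair of simple algebras}, Ann. Inst. Fourier {\bf 57} (2007), 1331--1358;
arXiv:math/0403253.

\bibitem{T2} T. Taniguchi, {\em A mean value theorem for the square of class number
times regulator of quadratic extensions}, arXiv:math/0410531.

\bibitem{T3} T. Taniguchi, {\em Distributions of discriminants of cubic algebras},
arXiv:math/0606109.

\bibitem{Uk} K. Ukai, {\em $b$-functions of prehomogeneous vector spaces of
Dynkin--Kostant type for exceptional groups}, Compositio Math. {\bf 135} (2003).

\bibitem{Wr} D. J. Wright, {\em The adelic zeta function associated to the space of
binary cubic forms I: Global theory}, Math. Ann. {\bf 270} (1985).

\bibitem{WY} D. J. Wright and A. Yukie, {\em Prehomogeneous vector spaces and field
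extensions}, Invent. Math. {\bf 110} (1992).

\bibitem{Yun} Z. Yun, {\em Orbital integrals and Dedekind zeta functions}, in: The
legacy of Srinivasa Ramanujan, Ramanujan Math. Soc., 2013.

\end{thebibliography}

\end{document}
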